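\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Dimension and flatness of symplectic juggling varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Lanini, Micheli and P\"utz introduced a variety $X(k,2n)^{sp}$ of isotropic representations of a cyclic quiver as a degeneration of the symplectic Grassmannian. We compute its dimension for all $k\le n$. Contrary to their main theorem, it is usually larger than the dimension of the Grassmannian. We prove that $X(k,2n)^{sp}$ has the expected number of irreducible components, and is the flat limit of the Grassmannian, exactly when $k\le2$ or $k=n$. We also show that their conjecture on cell closures holds exactly when $k=1$ or $k=n$.
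\end{abstract}

\maketitle

\section{Introduction}

The juggling variety $X(k,N)$ is a quiver Grassmannian for the equioriented cycle on $N$ vertices. It is the special fibre of a local model of a Shimura variety, and it is a flat degeneration of $\Gr(k,N)$ by a theorem of G\"ortz \cite{Go01}. Its cells correspond to positroids \cite{FLP}. For $N=2n$, Feigin, Lanini, Micheli and P\"utz \cite{FLMP} studied the subvariety $X(k,2n)^{sp}$ of isotropic points. It is the special fibre of a family $Y^{sp}\to\bC$ whose other fibres are the symplectic Grassmannian $\Gr(k,2n)^{sp}$.

Their main result \cite[Theorem 4.14]{FLMP} states that $X(k,2n)^{sp}$ is paved by affine cells, has the dimension $k(2n-k)-\binom k2$ of $\Gr(k,2n)^{sp}$, and has $2^k\binom nk$ irreducible components, which is the Euler characteristic of $\Gr(k,2n)^{sp}$. They conjecture that the degeneration is flat, and that the closure order on cells is inherited from $X(k,2n)$. For $k=n$ the first conjecture is a theorem of G\"ortz \cite{Go03}, and the second was proved by Micheli \cite{Mi}.

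We confirm the paving. The statements on the dimension and on the components turn out to be false in general, and we replace them by results valid for all $1\le k\le n$. We write $x_+=\max(x,0)$.

\begin{theoremA}[Theorem \ref{thm:dim}]
We have
\[
\dim X(k,2n)^{sp}=k(2n-k)-\min\left\{\binom k2,\ k+\left\lfloor\frac{(2k-n-1)_+^2}{2}\right\rfloor\right\}.
\]
This equals $\dim\Gr(k,2n)^{sp}$ if and only if $k\le3$, $k=n$ or $(k,n)=(4,5)$.
\end{theoremA}

For instance, if $k\ge3$ and $n\ge2k-2$, the dimension exceeds that of the Grassmannian by $k(k-3)/2$. The lower bound comes from one explicit cell. Most of the work lies in the upper bound, which rests on an extremal inequality for nested arcs of an affine permutation.

\begin{theoremA}[Theorem \ref{thm:flat}]
The following are equivalent:
\begin{enumerate}
\item[(a)] $k\le2$ or $k=n$;
\item[(b)] $X(k,2n)^{sp}$ has exactly $2^k\binom nk$ irreducible components;
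\item[(c)] the variety $X(k,2n)^{sp}$ is the flat limit of $\Gr(k,2n)^{sp}$ in the family $Y^{sp}$.
\end{enumerate}
If $3\le k<n$ and $(k,n)\ne(3,4),(4,5)$, then $Y^{sp}\to\bC$ is not flat for any scheme structure on $Y^{sp}$.
\end{theoremA}

An extra component can be seen in the tables of \cite[Appendix A]{FLMP}, where the Poincar\'e polynomial of $X(3,8)^{sp}$ has leading coefficient $33$ rather than $32$.

\begin{theoremA}[Theorem \ref{thm:order}]
The conjecture on cell closures \cite[Conjecture 4.9]{FLMP} holds if and only if $k=1$ or $k=n$.
\end{theoremA}

Two questions are left open. We do not classify the extra components. For $(k,n)=(3,4)$ and $(4,5)$ we do not decide whether $Y^{sp}$ is flat; if it is, its special fibre is non-reduced by Theorem B.

Section \ref{sec:back} sets up notation and recalls known facts. In Section \ref{sec:cells} we write down the equations of the symplectic cells and construct a large cell. Sections \ref{sec:dim}, \ref{sec:flat} and \ref{sec:order} contain the proofs of Theorems A, B and C. Appendix \ref{sec:data} lists some numerical values.

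\section{Background}\label{sec:back}

\subsection{The varieties}
We fix $1\le k\le n$ and put
\[
N=2n,\qquad m=n-k,\qquad j=2k-n,\qquad d(k,n)=k(N-k)-\tbinom k2 .
\]
For $z\in\bC$ define $\tau$ on $\bC^N$ by $\tau e_a=e_{a+1}$ for $a<N$ and $\tau e_N=ze_1$. The symplectic form is $(e_a,e_b)=(-1)^{a+1}\delta_{a+b,N+1}$. Then $\tau^N=z$ and $(\tau v,w)=-(v,\tau w)$.

Let $Y$ be the scheme of tuples $(z,(V_i)_{i\in\bZ/N})$ with $V_i\in\Gr(k,N)$ and $\tau V_i\subset V_{i+1}$. Let $Y^{sp}\subset Y$ be given by $(V_i,V_{-i})=0$ for all $i$. The fibres over $z=0$, with reduced structure, are $X=X(k,2n)$ and $X^{sp}=X(k,2n)^{sp}$. The other fibres of $Y^{sp}$ are isomorphic to $\Gr(k,2n)^{sp}$, of dimension $d(k,n)$. Let $\cY$ be the closure of their union. The \emph{flat limit} is the scheme-theoretic fibre of $\cY$ over $0$.

For $x\in\bZ$ we write $V^x=V_{-x}$. We denote the basis vectors of the ambient space of $V^x$ by $u_{p,x}=e_{N-x+p}$, where $x-N<p\le x$. Thus
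\begin{gather*}
\tau u_{p,x}=u_{p,x-1}\quad(p<x),\qquad \tau u_{x,x}=zu_{x-N,x-1},\\
(u_{p,x},u_{q,N-x})=(-1)^{p-x+1}\delta_{p+q,1}.
\end{gather*}

\subsection{Juggling permutations}
Here and in Section \ref{sec:lemmas}, $N$ is any positive integer. A \emph{juggling permutation} of period $N$ with $a$ balls is a bijection $f$ of $\bZ$ with $f(p+N)=f(p)+N$, $f(p)\ge p$ and $\sum_{p=1}^N(f(p)-p)=aN$; see \cite{KLS}.

The \emph{arcs} of $f$ are the intervals $A=[p,f(p)]$, of length $|A|=f(p)-p$. An arc is a \emph{loop} if its length is $0$, and is \emph{full} if its length is $N$. The translates of an arc by multiples of $N$ form a \emph{class}, and sums over arcs always run over the $N$ classes. Every \emph{gap} $(x,x+1)$, $x\in\bZ$, is covered by exactly $a$ arcs.

Let $c(A)$ be the number of other arcs contained in $A$, and $r(A)$ the number of other arcs containing $A$. Put $\ell(f)=\sum_Ac(A)$. We have the standard identity
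\begin{equation}\label{eq:len}
|A|=a+c(A)-r(A).
\end{equation}
It holds for every periodic bijection of mean displacement $a$, with $c$ and $r$ counting inversions. Note that $r(A)\le a$, with equality exactly for loops.

To \emph{delete} some classes, we remove them and renumber consecutively the remaining left ends and, separately, the remaining right ends. This preserves containments. Shifting one numbering, we can give the result any integer mean displacement $a'$. By \eqref{eq:len}, we get a juggling permutation with $a'$ balls whenever each remaining arc lies in at most $a'$ other remaining arcs. So we may always take $a'=a$, and we may take $a'=a-1$ if $a\ge1$ and every remaining loop lies in a deleted arc.

\subsection{Cells and components of $X$}
Call $f$ \emph{bounded} if all its arcs have length at most $N$. The cells of $X$ are indexed by the bounded $f$ with $k$ balls \cite{FLP}. The cell $C_f$ consists of the points $V$ such that, for every $x$, the pivots of $V^x$ (the smallest indices occurring in its nonzero vectors) are the $p$ with $p\le x<f(p)$.

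Take the row with pivot $p$ in the reduced echelon form of $V^{f(p)-1}$ and apply powers of $\tau$. This shows that $V^x$ has the basis
\begin{equation}\label{eq:basis}
v_{p,x}=\sum_{s=p}^xy_{p,s}u_{s,x},\qquad p\le x<f(p).
\end{equation}
Here $y_{p,p}=1$, $y_{p+N,s+N}=y_{p,s}$, and for $s>p$ we have $y_{p,s}=0$ unless $f(s)<f(p)$. The remaining $y_{p,s}$ are free coordinates on $C_f\cong\mathbb A^{\ell(f)}$. We denote the origin by $p_f$.

We call $f$ and its cell \emph{principal} if every arc is full or a loop. Principal cells are open in $X$. They correspond to $k$-subsets $I\subset\{1,\dots,N\}$, the left ends of the full arcs, and their closures $Z_I$ are the irreducible components of $X$. We use the following known facts.
\begin{enumerate}
\item[(F1)] The scheme $Y$ is flat over $\bC$, hence integral. Its zero fibre is reduced and the $Z_I$ are normal \cite{Go01}. For $k=n$, the scheme $Y^{sp}$ is flat with reduced zero fibre \cite{Go03}.
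\item[(F2)] The cells of $X$ are Schubert cells of an affine flag variety, and intersections of unions of Schubert varieties are reduced \cite{Go01,Fa}. In particular, a determinantal condition $\operatorname{rk}(V^y\to V^x)\le r$ defines a reduced subscheme of $X$, since it is a Schubert condition on $V^y$.
\item[(F3)] We have $p_f\in\overline{C_g}$ if and only if, for every $x$, the ordered pivots of $f$ are termwise at least those of $g$. This order is opposite to the order on positroid cells \cite{FLP,Po}. Hence $\{I:V\in Z_I\}$ is the set of bases of a matroid, and it contains the pivot set of every $V^x$, read modulo $N$. If $I,I'$ differ in one element, then $Z_I\cap Z_{I'}$ is irreducible of codimension one in $X$.
\end{enumerate}

\section{Symplectic cells}\label{sec:cells}

\subsection{Equations of the cells}
Let $f$ be bounded with $k$ balls, and put $C_f^{sp}=C_f\cap X^{sp}$. Call $f$ \emph{symplectic} if $f(p)+f(1-p)\le N+1$ for all $p$. Call a pair $(p,q)$ \emph{bad} if
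\begin{equation}\label{eq:bad}
p+q\le0,\qquad f(p)+f(q)\ge N+2
\end{equation}
and $p\not\equiv q\pmod N$. For $A=[p,f(p)]$, let $\pi(A)$ be the number of $q$ such that $(p,q)$ is bad. Note that $\pi(A)=0$ for loops.

\begin{prop}\label{prop:cell}
If $f$ is not symplectic, then $C_f^{sp}$ is empty. Otherwise the isotropy equations cut out in $C_f$, scheme-theoretically, an affine space of dimension $\ell(f)-\frac12\sum_A\pi(A)$.
\end{prop}

\begin{proof}
By \eqref{eq:basis} we have $(v_{p,x},v_{q,N-x})=\pm\Phi_{p,q}$, where
\[
\Phi_{p,q}=\sum_{s=p}^{1-q}(-1)^sy_{p,s}\,y_{q,1-s}.
\]
The sum is empty if $p+q>1$. If $p+q\le1$, then both vectors exist for some $x$ exactly when $f(p)+f(q)\ge N+2$; one can take $x=f(p)-1$. Since $\Phi_{p,1-p}=\pm1$, the first claim follows.

Let $f$ be symplectic. We have $\Phi_{q,p}=-\Phi_{p,q}$ and $\Phi_{p+N,q-N}=\Phi_{p,q}$, so $\Phi_{p,q}=0$ if $p\equiv q$. There remains one equation for each bad pair up to these symmetries, that is, $\frac12\sum\pi(A)$ equations.

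For a bad pair, $f(1-q)\le N+1-f(q)<f(p)$. So $y_{p,1-q}$ is a free coordinate, and likewise $y_{q,1-p}$. These two distinct coordinates form the linear part of $\Phi_{p,q}$, and they occur in the linear part of no other equation. If $y_{p,s}$ is given degree $s-p$, all other terms of $\Phi_{p,q}$ involve only coordinates of smaller degree. Thus each equation eliminates one coordinate, by induction on the degree.
\end{proof}

\begin{rem}
The argument in \cite{FLMP} uses the claim that every $C_f^{sp}$ is one orbit of the symplectic automorphism group \cite[Proposition 3.9]{FLMP}. This fails already in $X(1,4)^{sp}=X(1,4)$. Consider the cell
\[
V_0=\langle e_3+\alpha e_4\rangle,\qquad V_2=\langle e_3+\beta e_4\rangle,\qquad V_1=V_3=\langle e_4\rangle.
\]
An automorphism acting at the vertex $0$ by a lower triangular matrix $g$ sends the origin to $(\alpha,\beta)=(g_{43}/g_{33},\,g_{21}/g_{11})$. If $g$ is symplectic, then $(ge_1,ge_3)=0$ forces $\alpha=\beta$.
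\end{rem}

\subsection{Full arcs}
A principal $f$ is symplectic if and only if $I\cap(N+1-I)=\emptyset$. It then has $\ell(f)=k(N-k)$, and $\pi(A)=k-1$ for each full arc $A$. So there are $2^k\binom nk$ principal cells in $X^{sp}$. They are open and have dimension $d(k,n)$.

\begin{lem}\label{lem:full}
Let $k\ge2$ and let $f$ be symplectic with a full arc $A=[p,p+N]$. Deleting the classes of $p$ and $1-p$ gives a bounded symplectic $f'$ for the parameters $(k-1,n-1)$, and
\[
\dim C_f^{sp}-d(k,n)=\dim C_{f'}^{sp}-d(k-1,n-1).
\]
\end{lem}

\begin{proof}
There is a loop at $1-p$. The remaining integers are stable under $f$ and under $s\mapsto1-s$, and we renumber them compatibly with this involution. Boundedness, the symplectic condition and bad pairs are defined by order relations, so they are preserved.

The arc $A$ contains $N-k$ arcs and lies in none. The loop lies in $k$ arcs, one of which is a translate of $A$. Hence $\ell(f)=\ell(f')+N-1$. The solutions $q$ of \eqref{eq:bad} are the left ends of these $k$ arcs, so $\pi(A)=k-1$. Thus the dimension drops by $N-k=d(k,n)-d(k-1,n-1)$.
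\end{proof}

\subsection{A large cell}
Put
\[
\delta(k,n)=k(N-k-1)-\lfloor(j-1)_+^2/2\rfloor .
\]

\begin{prop}\label{prop:low}
If $k<n$, there is a symplectic $f$ without full arcs such that $\dim C_f^{sp}\ge\delta(k,n)$.
\end{prop}

\begin{proof}
Put $\rho=\lfloor j_+/2\rfloor$, $\rho'=j-\rho$ and $g=k-2\rho$. Then $0\le g\le2m$. Let $f$ have the arcs
\[
A_i=[\rho-k+1+i,\ 2k-\rho-i],\qquad B_i=[k-\rho+1+i,\ N+\rho-i]\qquad(0\le i<k)
\]
and their translates, and let it fix all other integers. The arcs $A_i$ and $B_{k-1-i}$ have the same ends modulo $N$, and their lengths are positive with sum $N$. So $f$ is bounded, has $k$ balls and has no full arc. The $A_i$ are nested around $g$ loops and the $B_i$ around $2m-g$ loops. Therefore $\ell(f)\ge\sum_{i=0}^{k-1}(2m+2i)=k(N-k-1)$.

Let $p$ and $q-wN$ be the left ends of two of the listed arcs, with indices $i,i'$, and put $\sigma=i+i'\ge0$. According to the types of the two arcs, the inequalities $p+q\le1$ and $f(p)+f(q)\ge N+2$ read
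\[
\begin{array}{lll}
AA:&\sigma\le2k-2\rho-1-wN,&\sigma\le2\rho'-2+wN;\\
BB:&\sigma\le2\rho-2k-1-wN,&\sigma\le2\rho-2+(w+1)N;\\
AB:&\sigma\le-1-wN,&\sigma\le2k-2+wN.
\end{array}
\]
The first system forces $w=0$, the second forces $w=-1$, and the third has no solution. In the first two cases the right inequality implies that the left one is strict. So $f$ is symplectic.

Up to symmetry, the bad pairs correspond to the pairs $i<i'$ with $\sigma\le2\rho'-2$ in case $AA$, and with $\sigma\le2\rho-2$ in case $BB$. There are none if $j\le0$. Otherwise there are $\rho(\rho-1)+\rho'(\rho'-1)=\lfloor(j-1)^2/2\rfloor$ of them. Now apply Proposition \ref{prop:cell}.
\end{proof}

\section{The dimension}\label{sec:dim}

\subsection{Two inequalities for nested arcs}\label{sec:lemmas}
In this subsection $f$ is any juggling permutation of period $N$ with $a$ balls, not necessarily bounded. For $t\ge0$ put
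\[
M_t(f)=\sum_A\min(c(A),t).
\]

\begin{lem}\label{lem:one}
If $a<N$, then $M_{N-a-1}(f)\le a(N-a-1)$. If all arcs are shorter than $N$, then $\ell(f)\le a(N-a-1)$.
\end{lem}

\begin{proof}
Every arc lies in a maximal arc $B$, and $c(B)=|B|-a$ by \eqref{eq:len}. So if all arcs are shorter than $N$, then $c(A)\le N-a-1$ for all $A$, with equality only if $|A|=N-1$. Thus the second claim follows from the first.

We prove the first by induction on $N$. The cases $a=0$ and $a=N-1$ are trivial. Suppose that a longest arc has length at least $N$. Then its translates contain all loops, and deleting its class leaves $a-1$ balls. This removes one term, of size at most $N-a-1$, and changes no other term. The claim follows by induction.

Otherwise delete the class of a shortest arc $A_0=[p,q]$, keeping $a$ balls. We have $c(A_0)=0$, and the cutoff becomes $N-a-2$. The term of another arc $B$ drops by at most one, and it drops only if $B$ contains a translate of $A_0$ or $|B|=N-1$. Any such $B$ has a translate covering the gap $(p,p+1)$, unless $B$ is a translate of $[p+1,p+N]$. If this exception occurs, then $A_0$ is not a loop, so $A_0$ is itself one of the $a$ arcs covering that gap. Hence at most $a$ terms drop, and $M_{N-a-1}(f)\le a(N-a-2)+a$.
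\end{proof}

Put $M_t^0=M_t$. To define $M_t^1(f)$, mark one class with the largest value of $c$, and replace its term in $M_t(f)$ by $\min(c,N-a-1)$. If $t\le N-a-1$, marking any other class gives a sum at most $M_t^1(f)$. Let $\psi(v)=\lfloor v_+^2/4\rfloor$.

\begin{lem}\label{lem:two}
Let $\mu\in\{0,1\}$, $t\ge0$ and $2a+t\le N\le2a+t+1-\mu$. Then
\[
M_t^\mu(f)\le a(N-a-1)-\psi(N-2t-1-\mu).
\]
\end{lem}

\begin{proof}
Put $v=N-2t-1-\mu$ and use induction on $N$. The case $a=0$ is trivial. If $a\ge1$, then $t\le N-a-1$, so Lemma \ref{lem:one} settles the case $v\le1$. Assume $v\ge2$. Then $a\ge1+\mu$ and $N\ge3$. For $\mu=1$ let $A^*$ be a marked arc; it lies in no other arc. For $\mu=0$ all arcs are unmarked, and conditions involving $A^*$ are to be ignored.

If $|A^*|\ge N$, delete its class, leaving $a-1$ balls. This removes a term of size at most $N-a-1$. The claim then follows from the case $\mu=0$ with parameters $(N-1,a-1,t)$, which has the same $v$. So assume $|A^*|<N$.

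\smallskip
\emph{Case 1: $c(A)<t$ for all unmarked arcs.} Delete an unmarked class with $c=0$, and pass to the parameters $(N-1,a,t-1)$. Then $\ell(f)$ drops by at most $a$. The unmarked terms equal $c$ both before and after the deletion. The lower cutoff costs the marked term at most one more unit. Therefore
\[
M_t^\mu(f)\le a(N-a-2)-\psi(v+1)+a+1\le a(N-a-1)-\psi(v).
\]

\emph{Case 2: some unmarked arc has $c\ge t$.} Let $A=[p,q]$ be a longest such arc. It lies in no other unmarked arc, so $r(A)\le\mu<a$ and $A$ is not a loop. We claim that there is an unmarked arc $B$, not a translate of $A$, such that
\begin{enumerate}
\item[(i)] every loop lies in a translate of $A$ or of $B$;
\item[(ii)] $A^*$ does not contain translates of both $A$ and $B$.
\end{enumerate}

Suppose first that the translates of $A$ contain all loops. For $\mu=0$ any other class will do. For $\mu=1$ we have $c(A^*)=|A^*|-a\le N-3$. So at least two unmarked classes have no member inside $A^*$, and one of them gives $B$.

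Otherwise there is a loop strictly between $q$ and $p+N$. Consider the $a$ arcs covering the gap $(q,q+1)$. Their right ends are distinct and differ from this loop, so at most $N-|A|-2$ of them end before $p+N$. By \eqref{eq:len}, the number of arcs containing $[q,p+N]$ is therefore at least
\[
2a+c(A)-r(A)-N+2\ \ge\ 1+\mu-r(A).
\]
The translates of $A^*$ are disjoint and leave a gap uncovered, so they cannot cover both $A$ and $[q,p+N]$. Hence at most $\mu-r(A)$ of these arcs are marked. Let $B$ be an unmarked one. It contains the loop, so it is not a translate of $A$. The translates of $A$ and $B$ cover all gaps, which gives (i) and (ii). This proves the claim.

Properties (i) and (ii) persist when $B$ is enlarged. So we may assume that $B$ lies in no other unmarked arc except translates of $A$. Delete both classes; by (i) this leaves $a-1$ balls. We lose two terms of size at most $t$, and the other unmarked terms do not change. By (ii), the marked term drops by at most one. Since $\psi(v)-\psi(v-2)=v-1$, induction gives
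\[
M_t^\mu(f)\le(a-1)(N-a-2)-\psi(v-2)+2t+\mu=a(N-a-1)-\psi(v).\qedhere
\]
\end{proof}

\subsection{Cells without full arcs}
We return to $N=2n$.

\begin{prop}\label{prop:up}
If $f$ is symplectic and has no full arc, then $\dim C_f^{sp}\le\delta(k,n)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:one} we have $\ell(f)\le k(N-k-1)$. This settles the case $j\le1$, so let $j\ge2$. As $\lceil j(j-2)/2\rceil=\lfloor(j-1)^2/2\rfloor$, Proposition \ref{prop:cell} shows that it is enough to prove
\begin{equation}\label{eq:goal}
\sum_A\bigl(c(A)-\pi(A)\bigr)\le k(N-k-1)-j(j-2).
\end{equation}

\emph{Step 1: lower bounds for $\pi$.} Put $b=2m$. For $A=[p,f(p)]$, let $\pi^+(A)$ count all solutions $q$ of \eqref{eq:bad}, including those with $q\equiv p$. The permutation $h(s)=N+1-f(1-s)$ has $N-k$ balls, and $h\ge f$ because $f$ is symplectic. Substituting $s=1-q$ gives
\[
\pi^+(A)=\#\{s>p:h(s)<f(p)\}.
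\]
Comparing the arcs of $h$ and of $f$ over the gap $(f(p)-1,f(p))$, we see that exactly $b$ integers $s$ satisfy $f(s)<f(p)\le h(s)$. Hence $\pi^+(A)\ge c(A)-b$.

The integer $q=p-wN$ solves \eqref{eq:bad} if and only if
\begin{equation}\label{eq:long}
p\le wn,\qquad f(p)>(w+1)n .
\end{equation}
At most one $w$ has this property. If there is one, we call $A$ \emph{long}. Thus $\pi=\pi^+-1$ for long arcs and $\pi=\pi^+$ for the others.

Sort the long classes into two sets $L_0,L_1$ by the parity of $w$, and put $l_w=|L_w|$. Every long class has a member covering the gap $(0,1)$, so $l_0+l_1\le k$. If $p$ and $p'$ satisfy \eqref{eq:long} with the same $w$, then $q=p'-wN$ solves \eqref{eq:bad}. So $\pi(A)\ge l_w-1$ for $A\in L_w$. If some $l_w\ge j$, then $\sum\pi(A)\ge j(j-1)$ and \eqref{eq:goal} holds. We may therefore assume $l_0,l_1<j$.

Let $E_w=\{A\in L_w:c(A)\ge b+l_w\}$ and $e=|E_0|+|E_1|$. The bounds above give $c(A)-\pi(A)\le\min(c(A),b)$ for $A\notin E_0\cup E_1$. For $A\in E_0\cup E_1$ they give $c(A)-\pi(A)\le b+1$. So the left side of \eqref{eq:goal} is at most $M_b(f)+e$.

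\smallskip
\emph{Step 2: the bound for $M_b(f)+e$.} Put
\[
\beta(a)=a(a+b-1)-(a-m)(a-m-1)=2ab-m^2-m .
\]
The right side of \eqref{eq:goal} equals $\beta(k)+j$. Lemma \ref{lem:two} with $\mu=0$ gives $M_b(f)\le\beta(k)$, so we are done if $e\le j$.

Let $e>j$. Then $E_0$ and $E_1$ are both nonempty. Choose $w\in\{0,1\}$ with $l_w+|E_w|\ge e$, and put $s=\min(|E_w|-1,\,l_{1-w})$. Then $s\le j-2$ and $l_w+s+1\ge e$.

From each of $L_0$ and $L_1$ delete $s$ classes with the largest values of $c$. A class from $L_0$ and a class from $L_1$ together cover all gaps, so we obtain a juggling permutation $f'$ with $k-s$ balls and period $2(k-s)+b$. An arc containing a member of $L_i$ belongs to $L_i$ and has a larger $c$. So the remaining values of $c$ are unchanged, and
\[
M_b(f)\le M_b(f')+2sb .
\]
Some member of $E_w$ survives, and $e\le k$. Hence
\[
M^1_b(f')\ge M_b(f')+\min(l_w,\,k-s-1)\ge M_b(f')+e-s-1 .
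\]
On the other hand, Lemma \ref{lem:two} with $\mu=1$ gives
\[
M_b^1(f')\le(k-s)(k-s+b-1)-(j-s-1)^2=\beta(k-s)+j-s-1 .
\]
Since $\beta(k-s)+2sb=\beta(k)$, the three inequalities yield $M_b(f)+e\le\beta(k)+j$.
\end{proof}

\subsection{The dimension formula}
Put
\[
\varepsilon(k,m)=\delta(k,n)-d(k,n)=\tbinom k2-k-\lfloor(k-m-1)_+^2/2\rfloor .
\]
For $m=0$ this is negative for all $k\ge1$. For $m\ge1$ it is nondecreasing in $k$, because
\[
\varepsilon(k+1,m)-\varepsilon(k,m)=k-1-2\lfloor(k-m)_+/2\rfloor\ge0 .
\]
For $m\ge1$ we also have $\varepsilon(1,m)=\varepsilon(2,m)=-1$ and $\varepsilon(3,m)=0$. Finally, $\varepsilon(4,1)=0$, $\varepsilon(5,1)=1$, and $\varepsilon(4,m)=2$ for $m\ge2$.

\begin{thm}\label{thm:dim}
We have $\dim X^{sp}=d(k,n)+\varepsilon(k,m)_+$. This equals $d(k,n)$ if and only if $k\le3$, $k=n$ or $(k,n)=(4,5)$. If $k\le2$ or $k=n$, all non-principal cells of $X^{sp}$ have dimension less than $d(k,n)$.
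\end{thm}

\begin{proof}
Principal cells have dimension $d(k,n)$. Let $f$ be symplectic and not principal. Remove its full arcs one at a time by Lemma \ref{lem:full}; this does not change $m$. Proposition \ref{prop:up} then gives $\dim C_f^{sp}\le d(k,n)+\varepsilon(k',m)$ for some $1\le k'\le k$. All claims now follow from Proposition \ref{prop:low} and the properties of $\varepsilon$ listed above.
\end{proof}

\section{The flat limit}\label{sec:flat}

\subsection{Isotropic planes}
Like G\"ortz's proofs of (F1), the next argument relies on the reducedness of intersections of Schubert varieties.

\begin{prop}\label{prop:two}
For $k=2$, the scheme $Y^{sp}$ is flat over $\bC$ and its zero fibre is reduced.
\end{prop}

\begin{proof}
We work locally on $Y$, with frames of the bundles $V^x$. Let $\omega$ be the value of the form on the frame of $V^0$. For $0\le x\le n$, let $\Delta_x$ be the determinant of $V^x\to V^0$, and let $\mathcal J_x$ be the ideal of entries of $V^{N-x}\to V^x$. For $v\in V^x$ and $w\in V^{N-x}$ we have
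\[
z\,(v,w)=\pm(\tau^xv,\tau^{N-x}w)=\pm\,\omega\,\Delta_x\det(v,\tau^{N-2x}w).
\]
So the ideal of $Y^{sp}$ is $(\omega/z)\mathcal K$, where $\mathcal K=\sum_{x=0}^n\Delta_x\mathcal J_x$. As $Y$ is integral, this ideal is isomorphic to $\mathcal K$ as a module.

\smallskip
\emph{Step 1: $\mathcal K$ is the ideal of the reduced union $D$ of the $Z_{\{p,q\}}$ with $p+q\le N+1$.} Since $\Delta_0\mathcal J_0=(z)$, we may work on $X$. There $(\Delta_x)$ and $\mathcal J_x$ are radical by (F2). By (F3), the zero set of $\mathcal J_x$ is the union of the $Z_I$ with $I\subset(x,N-x]$, and $\Delta_x$ does not vanish identically on any of these. Hence $\Delta_x\mathcal J_x=(\Delta_x)\cap\mathcal J_x$ is radical. By (F2), so is $\mathcal K$.

Let $p<q$ and $p+q\le N+1$. On $Z_{\{p,q\}}$ we have $\Delta_x=0$ for $x\ge p$ and $\mathcal J_x=0$ for $x<p$. So $\mathcal K$ vanishes on $D$. Conversely, let $\mathcal K$ vanish at $V\in C_f$, and let $p\ge1$ be minimal with $f(p)\ne p$. The term with $x=n$ shows that $p\le n$. The term with $x=p-1$ shows that the matroid of $V$ has a basis inside $[p,N+1-p]$. Since $p$ is a pivot of $V^p$, it lies in some basis. By the exchange property there is a basis $\{p,q\}$ with $q\le N+1-p$. Thus $V\in D$.

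\smallskip
\emph{Step 2: $X$ and $D$ satisfy Serre's condition $S_2$.} In a matroid on $\{1,\dots,N\}$, every basis is carried to the basis of smallest sum by exchanges that lower the sum. So any two components of $X$, or of $D$, through a given point are joined by a chain of such components in which consecutive index sets differ in one element. Hence regular functions on the components that agree on the divisors $Z_I\cap Z_{I'}$ of (F3) agree on all intersections, and they glue by (F2). As the $Z_I$ are normal, regular functions on $X$ and on $D$ therefore extend across closed subsets of codimension at least two.

\smallskip
\emph{Step 3: conclusion.} Consider a point of the zero fibre of $Y^{sp}$, of codimension $c$ in $Y$. By Step 2, $\cO_Y$ has depth at least $\min(3,c)$ there, and $\cO_D$ has depth at least $\min(2,c-1)$. So $\mathcal K$ has depth at least $\min(3,c)$, and $\cO_{Y^{sp}}$ has depth at least $\min(2,c-1)$.

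By Theorem \ref{thm:dim} we have $\dim X^{sp}=\dim Y-2$, so $c\ge2$. Hence no associated point of $Y^{sp}$ lies over $z=0$, and $Y^{sp}$ is flat. The zero fibre has depth at least $\min(1,c-2)$, so the closures of its associated points have dimension $d(2,n)$. By Theorem \ref{thm:dim}, these points lie in principal cells. There the zero fibre is smooth by Proposition \ref{prop:cell}. Thus it is reduced.
\end{proof}

\subsection{A point that does not lift}

\begin{prop}\label{prop:three}
If $k=3$ and $n\ge5$, then $X^{sp}$ is not contained in $\cY$.
\end{prop}

\begin{proof}
Define $f$ by $f(p)=n+4-p$ for $p=1,2,3$, by $f(p)=p$ for $4\le p\le n$, and by $f(p+n)=f(p)+n$. Since $n\ge5$, no pair satisfies both $p+q\le1$ and $f(p)+f(q)\ge N+2$. So $C_f\subset X^{sp}$. Let $V\in C_f$ be the point with
\[
y_{2-n,0}=y_{1-n,-1}=y_{3-n,-2}=1
\]
and all other free coordinates zero. For $n=5$ the third equality is automatic.

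Suppose that $V\in\cY$. Then $V$ lifts to a point of $Y^{sp}$ over a discrete valuation ring $(R,\fm)$ with fraction field $K$ and $z\ne0$. Identify all the spaces $V^x\otimes K$ by $\tau$. The coefficient of $u_{p,x}$ is then a linear form $\xi_p$ independent of $x$, and $\xi_{p-N}=z\xi_p$. The dual lattice $\Lambda_x$ of $V^x$ has as a basis the $\xi_p$ with $p\le x<f(p)$.

Put $\eta_p=\xi_{p-n}$. The bases of $\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_n$ are
\[
(\eta_1,\eta_2,\eta_3),\qquad(\eta_1,\eta_2,\xi_1),\qquad(\eta_1,\xi_1,\xi_2),\qquad(\xi_1,\xi_2,\xi_3).
\]
By the choice of $V$ we have $\eta_3\in\fm\Lambda_1$ and $\eta_2\in\fm\Lambda_2$. So the flag $F_i=\langle\xi_1,\dots,\xi_i\rangle_K$ induces the flag $\langle\eta_3\rangle\subset\langle\eta_3,\eta_2\rangle$ on $\Lambda_0/\fm\Lambda_0$. In the same way, $F_i'=\langle\eta_1,\dots,\eta_i\rangle_K$ induces $\langle\xi_3\rangle\subset\langle\xi_3,\xi_2\rangle$ on $\Lambda_n/\fm\Lambda_n$. The two flags are thus opposite in both reductions, and the lines $F_i\cap F'_{4-i}$ split both lattices. We obtain a basis $\xi_i'\equiv\xi_i$ of $\Lambda_n$ and a basis $\eta'_i\equiv\eta_{4-i}$ of $\Lambda_0$, with $\eta_i'=\lambda_i\xi_i'$ for some $\lambda_i\in K^\times$.

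The isotropy of $V^n$ says that the tensor
\[
\alpha=\sum_{p=1}^n(-1)^p\xi_p\otimes\eta_{n+1-p}=\sum_{i,h}\alpha_{ih}\,\xi_i'\otimes\eta'_h\ \in\ \Lambda_n\otimes\Lambda_0
\]
is symmetric over $K$. Hence $\alpha_{ih}\lambda_h=\alpha_{hi}\lambda_i$, and so $\alpha_{12}\alpha_{23}\alpha_{31}=\alpha_{21}\alpha_{32}\alpha_{13}$. But by the choice of $V$,
\[
\alpha\equiv-\xi_1\otimes\eta_2+\xi_2\otimes\eta_1-\xi_3\otimes\eta_3\pmod\fm .
\]
So the first product is a unit and the second lies in $\fm$, a contradiction.
\end{proof}

\subsection{Components and flatness}

\begin{thm}\label{thm:flat}
The following are equivalent: {\rm(a)} $k\le2$ or $k=n$; {\rm(b)} $X^{sp}$ has exactly $2^k\binom nk$ irreducible components; {\rm(c)} the flat limit is the reduced scheme $X^{sp}$. If $3\le k<n$ and $(k,n)\ne(3,4),(4,5)$, then $Y^{sp}$ has an irreducible component contained in the zero fibre.
\end{thm}

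\begin{proof}
(a)$\Rightarrow$(c). For $k=1$ we have $Y^{sp}=Y$, since $Y$ is integral and every line is isotropic. So the cases $k=1$ and $k=n$ follow from (F1). The case $k=2$ is Proposition \ref{prop:two}.

(c)$\Rightarrow$(b). Let $V\in C_f$ be a general point of a component of $X^{sp}$. The map $\cY\to\bC$ is smooth at $V$, so $V$ lifts to a point over $\bC[[z]]$. The determinants of the $N$ maps $V^p\to V^{p-1}$ have product $z^k$, so at most $k$ of these maps are singular at $z=0$. The $p$-th map is singular exactly when $f(p)\ne p$. As the lengths of the arcs add up to $kN$, the permutation $f$ is principal. Hence the components are the closures of the $2^k\binom nk$ principal cells.

(b)$\Rightarrow$(a). If $3\le k<n$, then $\varepsilon(k,m)\ge0$, so Proposition \ref{prop:low} gives a non-principal cell of dimension at least $d(k,n)$. It does not lie in the closure of a principal cell. So there is a further component.

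For the last claim, recall that the flat limit has dimension $d(k,n)$. Under the stated assumptions, either $\dim X^{sp}>d(k,n)$ by Theorem \ref{thm:dim}, or Proposition \ref{prop:three} applies. In both cases $X^{sp}\not\subset\cY$.
\end{proof}

\section{Closures of the cells}\label{sec:order}

\begin{thm}\label{thm:order}
The implication $p_f\in\overline{C_g}\Rightarrow p_f\in\overline{C_g^{sp}}$ holds for all symplectic $f,g$ if and only if $k=1$ or $k=n$.
\end{thm}

\begin{proof}
For $k=1$ we have $X^{sp}=X$. For $k=n$, Micheli \cite{Mi} proved that $\overline{C_g^{sp}}=\overline{C_g}\cap X^{sp}$.

Let $2\le k<n$ and put $S=\{4,\dots,k+1\}$. Let both $f$ and $g$ have full arcs starting at the elements of $S$ and loops at $k+2,\dots,N-2$. The other values are
\[
\begin{array}{c|ccccc}
p&1&2&3&N-1&N\\\hline
f(p)&3&N-1&N&N+2&N+1\\
g(p)&N&3&N-1&N+2&N+1
\end{array}
\]
Both permutations are bounded and symplectic, with $k$ balls. For $1\le x\le N$, their pivots differ only when $3\le x\le N-1$. There the pivot $1$ of $g$ is replaced by the pivot $2$ or $3$ of $f$. So $p_f\in\overline{C_g}$ by (F3).

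The pair $(1,-1)$ is bad for $g$, and it gives the equation $y_{1,2}=y_{-1,0}$ on $C_g^{sp}$. Let $P$ and $Q$ denote the Pl\"ucker coordinates of $V^{N-2}$ and $V^1$ in the bases $u_{p,x}$, and put $S'=S-N$. On $C_g$ we have, by \eqref{eq:basis},
\[
P_{\{2,3\}\cup S}/P_{\{1,3\}\cup S}=y_{1,2},\qquad Q_{S'\cup\{0,1\}}/Q_{S'\cup\{-1,1\}}=y_{-1,0}.
\]
Hence
\[
P_{\{2,3\}\cup S}\,Q_{S'\cup\{-1,1\}}=P_{\{1,3\}\cup S}\,Q_{S'\cup\{0,1\}}
\]
on the closure of $C_g^{sp}$. At $p_f$ the left side is nonzero and the right side vanishes. So $p_f\notin\overline{C_g^{sp}}$.
\end{proof}

\appendix
\section{Numerical data}\label{sec:data}
The table gives $\dim X(k,2n)^{sp}-\dim\Gr(k,2n)^{sp}$.
\[
\begin{array}{c|cccccc}
&k=3&k=4&k=5&k=6&k=7&k=8\\\hline
n=k+1&0&0&1&1&2&2\\
n=k+2&0&2&3&5&6&8\\
n=k+3&0&2&5&7&10&12\\
n=k+4&0&2&5&9&12&16\\
n=k+5&0&2&5&9&14&18\\
n\ge k+6&0&2&5&9&14&20
\end{array}
\]
For $(k,n)=(4,6)$, the permutation of Proposition \ref{prop:low} has the arcs $[-2,7]$, $[-1,6]$, $[0,5]$, $[1,4]$, their translates by multiples of $6$, and loops elsewhere. It has no bad pair. So a whole $28$-dimensional cell of $X(4,12)$ is isotropic, while $\dim\Gr(4,12)^{sp}=26$.

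\end{document}
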